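\documentclass[twocolumn,amsmath,amssymb,prb,longbibliography]{revtex4-1}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Complete Control of the Dark Exciton Spin using One Picosecond
Optical Pulse at Zero Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that the spin of a quantum dot-confined dark exciton
can be rotated by any angle about any axis with one optical pulse and no
magnetic field. Present methods rotate this qubit optically about one axis
only, and otherwise rely on its precession, which takes 1.5 nsec to reverse
the spin. We use a weak transition to a nondegenerate biexciton, whose
strength we infer from the measured absorption of the excited dark exciton.
We obtain the pulse in closed form, treating exactly the stronger bright
exciton transition which it also drives. For published parameters, a 16 psec
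wide pulse reverses the spin 30 times faster than the precession does. We also
derive a lower bound on the reversal time. It shows that without the weak
transition, no pulse tuned to these biexcitons can outrun the precession.
\end{abstract}

\maketitle

\section{Introduction}

A matter qubit is useful for quantum information processing if many arbitrary
rotations fit within its coherence time. Spins in semiconductor quantum dots
(QDs) are attractive in this respect, because picosecond laser pulses can act
on them and because they couple efficiently to single photons.

A neutral QD offers two such qubits. In the bright exciton (BE), the electron
and heavy hole spins are antiparallel, and the angular momentum projection on
the growth axis is $\pm1$. Kodriano {\it et al.} rotated the BE spin about an
arbitrary axis with one pulse tuned to a nondegenerate
biexciton.\cite{kodriano2012} They noted that the method extends to any qubit
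with a transition of this kind. The BE, however, recombines in less than a
nanosecond.

In the dark exciton (DE), the two spins are parallel and the projection is
$\pm2$.\cite{poem2010} Schwartz {\it et al.} found that the DE lives for about
1 $\mu$sec and remains coherent for at least 100 nsec. They generated it
deterministically and rotated it with a 10 psec pulse.\cite{schwartz2015}
Their pulse addresses the doubly degenerate $XX^0_{T\pm3}$ biexciton, so the
rotation axis is fixed to the one joining $|+2\rangle$ and $|-2\rangle$. A
general rotation then takes two pulses, separated by up to half of the 3.1
nsec precession period.

Later experiments wrote an arbitrary DE state with one picosecond
pulse,\cite{write2015} emptied the QD optically,\cite{schmidgall2015} and used
the DE to generate photonic cluster states.\cite{cluster2016} Magnetic fields
have been used to change the DE eigenstates and their
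splitting,\cite{gantz2016,su2025} and to transfer population to and from the
DE with chirped pulses.\cite{luker2015,kappe2024} Weakly allowed transitions
have been used to control a single carrier spin, also in a
field.\cite{koong2026} To our knowledge, at zero field the precession is still
the only established way to rotate an unknown DE state about a second axis.

In this work, we show that the optical activity used for writing in
Ref.~\onlinecite{write2015} also connects both DE states to a nondegenerate
biexciton. The pulse of Ref.~\onlinecite{kodriano2012} cannot simply be reused
here, since a six times stronger transition, only 0.3 meV away, connects the
same biexciton to the BE. We solve the dynamics with both transitions driven
and obtain a single pulse for every rotation. We then bound the error caused
by the exciton fine structure and the time needed by any pulse. The work is
analytical, and the transition it relies on is a prediction.

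\section{Model System}

We consider the InGaAs QDs of Refs.~\onlinecite{schwartz2015}
and~\onlinecite{write2015} and set $\hbar=1$. Let $a^\dagger_\uparrow$ and
$a^\dagger_\downarrow$ create a ground level electron, and let
$h^\dagger_{jm}$ create a heavy hole with spin $m=\Uparrow,\Downarrow$ in the
ground ($j=1$) or first excited ($j=2$) level. The ground excitons are
\begin{align*}
|+2\rangle&=a^\dagger_\uparrow h^\dagger_{1\Uparrow}|0\rangle, &
|-2\rangle&=a^\dagger_\downarrow h^\dagger_{1\Downarrow}|0\rangle,\\
|+1\rangle&=a^\dagger_\downarrow h^\dagger_{1\Uparrow}|0\rangle, &
|-1\rangle&=a^\dagger_\uparrow h^\dagger_{1\Downarrow}|0\rangle.
\end{align*}
The electron-hole exchange acts as $H_D=\delta_2\sigma_x/2$ on the DE doublet
and as $H_B=\Delta_0-\delta_1\sigma_x/2$ on the BE doublet. We use the
measured values $\Delta_0=300$ $\mu$eV and $\delta_2=1.4$
$\mu$eV,\cite{schwartz2015} and take $\delta_1=34$ $\mu$eV from a similar
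QD.\cite{poem2011}

The laser creates a ground electron and an excited hole. For a polarization
with normalized circular components $\epsilon_\pm$, the pair creation operator
is
\begin{equation}
A^\dagger=\epsilon_+(c\,a^\dagger_\downarrow+s\,a^\dagger_\uparrow)
h^\dagger_{2\Uparrow}
+\epsilon_-(c\,a^\dagger_\uparrow-s\,a^\dagger_\downarrow)
h^\dagger_{2\Downarrow},
\label{eq:A}
\end{equation}
where $c=\cos\theta$ and $s=\sin\theta$. These are the matrix elements of Don
{\it et al.} in the limit they suggest for an excited hole.\cite{don2016}
Acting on the empty QD, $A^\dagger$ maps the light polarization onto the spin
of the excited DE, as observed. The measured oscillator strength of this
resonance is about 1/6 of that of the excited BE.\cite{write2015} We therefore
take $\tan^2\theta=1/6$, or $s^2=1/7$.

We assume that the spin labels in Eq.~(\ref{eq:A}) are those of the ground
exciton, and that the same operator describes absorption by an occupied QD.
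The alternative is that the excited DE owes its activity to a BE admixture in
this spin basis. Spin-conserving relaxation would then turn one in seven
excited DEs into a BE. No significant BE signal was found,\cite{write2015}
which supports our assumption, though no numerical limit was reported.

\section{Results}

\subsection{The Optical Transition from the Dark Exciton to a Nondegenerate
Biexciton}

Adding a pair to a ground exciton gives one of the four biexcitons
$|mm'\rangle=a^\dagger_\uparrow h^\dagger_{1m}a^\dagger_\downarrow
h^\dagger_{2m'}|0\rangle$. From Eq.~(\ref{eq:A}) and the anticommutation
relations,
\begin{equation}
\begin{aligned}
A^\dagger|+2\rangle&=\phantom{-}c\epsilon_+|{\Uparrow\Uparrow}\rangle
 -s\epsilon_-|{\Uparrow\Downarrow}\rangle,\\
A^\dagger|-2\rangle&=-s\epsilon_+|{\Downarrow\Uparrow}\rangle
 -c\epsilon_-|{\Downarrow\Downarrow}\rangle,\\
A^\dagger|+1\rangle&=-s\epsilon_+|{\Uparrow\Uparrow}\rangle
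 -c\epsilon_-|{\Uparrow\Downarrow}\rangle,\\
A^\dagger|-1\rangle&=\phantom{-}c\epsilon_+|{\Downarrow\Uparrow}\rangle
 -s\epsilon_-|{\Downarrow\Downarrow}\rangle.
\end{aligned}
\label{eq:rules}
\end{equation}
For $s=0$, the DE reaches only the states with parallel holes, which form
$XX^0_{T\pm3}$. For $s\ne0$, it also reaches
$|XX\rangle=(|{\Uparrow\Downarrow}\rangle+\nu|{\Downarrow\Uparrow}\rangle)
/\sqrt2$, where $\nu=-1$ for the hole singlet and $\nu=+1$ for the triplet
$T_0$. Equation~(\ref{eq:rules}) gives
\begin{equation}
\langle XX|A^\dagger=-\frac{1}{\sqrt2}
\left(s\langle D_n|+c\langle B_n|\right),
\label{eq:dipole}
\end{equation}
with
\begin{align*}
|D_n\rangle&=\epsilon_-^*|+2\rangle+\nu\epsilon_+^*|-2\rangle,\\
|B_n\rangle&=\epsilon_-^*|+1\rangle-\nu\epsilon_+^*|-1\rangle.
\end{align*}
Here $n$ is the Bloch vector of $|D_n\rangle$. It covers the whole Bloch
sphere as the polarization covers the Poincar\'e sphere. The orthogonal DE
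state $|D_{-n}\rangle$ is not coupled to $|XX\rangle$.

For $\nu=+1$, the BE part of Eq.~(\ref{eq:dipole}) is the cross-polarized
selection rule used in Ref.~\onlinecite{kodriano2012}. The DE part predicts an
absorption line $\Delta_0$ above the corresponding BE line, with relative
strength $\tan^2\theta$. Two-laser excitation spectroscopy\cite{benny2011} can
therefore test our assumption directly.

The hole singlet is the natural choice for $|XX\rangle$, since the hole-hole
exchange separates it from the triplets by a few meV.\cite{warming2009} The
longer-lived $T_0$ state\cite{kodriano2010} can replace it only in QDs where
$T_0$ is well separated from $T_{\pm3}$. We keep $|XX\rangle$ and the four
excitons, and return to the other levels in Section~\ref{sec:loss}. In the
frame rotating at the DE--$XX$ transition frequency,
\begin{equation}
H=H_D+H_B+\big[\Omega(t)|XX\rangle\big(s\langle D_n|+c\langle B_n|\big)
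+\mathrm{h.c.}\big],
\label{eq:H}
\end{equation}
where $\Omega(t)$ is the complex envelope of a pulse with fixed polarization.

\subsection{Complete Control of the DE Spin State using One Pulse}
\label{sec:exact}

We now construct the pulse. We first set $\delta_1=\delta_2=0$ and denote the
BE--DE separation by $\Delta$. The state $|D_{-n}\rangle$ is then stationary.
The amplitudes $d$, $b$, and $x$ of $|D_n\rangle$, $|B_n\rangle$, and
$|XX\rangle$ obey
\begin{equation}
i\dot d=s\Omega^*x,\quad i\dot b=\Delta b+c\Omega^*x,\quad
i\dot x=\Omega(sd+cb).
\label{eq:eom}
\end{equation}
We need a pulse after which $b=x=0$ and $d$ has gained a prescribed phase. As
in the design of single photon waveforms\cite{vasilev2010} and of two-level
pulses,\cite{barnes2012} we choose the evolution and solve for the field.

The combination $z=d-(s/c)b$ obeys an equation which does not contain
$\Omega$. We therefore take any smooth complex function $z(t)$ and define
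\begin{equation}
d=z-\frac{i\dot z}{\Delta},\qquad b=-\frac{ic\,\dot z}{s\Delta},\qquad
f=\frac{i\dot d}{s}.
\label{eq:flat}
\end{equation}
The population left for the biexciton is $p=1-|d|^2-|b|^2$, or
\begin{equation}
p=1-|z|^2-\frac{2\,\mathrm{Im}(z^*\dot z)}{\Delta}
-\frac{|\dot z|^2}{s^2\Delta^2}.
\label{eq:p}
\end{equation}
If $p>0$ at all times, Eqs.~(\ref{eq:eom}) are solved by
\begin{equation}
x=\sqrt p\,e^{i\xi},\quad \Omega=\frac{f^*}{x^*},\quad
\dot\xi=-\frac{\mathrm{Re}[f^*(sd+cb)]}{p}.
\label{eq:inverse}
\end{equation}
Indeed, $\Omega^*x=f$ gives the first equation. The second holds because
$i\dot b-\Delta b=(c/s)(i\dot z+\ddot z/\Delta)=cf$. The third, multiplied by
$x^*$, reads $i\dot p/2-p\dot\xi=f^*(sd+cb)$. Its real part is the definition
of $\dot\xi$, and its imaginary part follows by differentiating
$1-|d|^2-|b|^2$ with the first two equations.

For a rotation by an angle $\phi$, we write $S=\sin(\phi/2)$,
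$C=\cos(\phi/2)$, and $k=C/S$. For a pulse with time constant $\tau$, we write
\[
u=\frac{t}{\tau},\qquad \eta=\frac{1}{\Delta\tau},\qquad \mu=\frac{\eta}{s}.
\]
The choice $z=C-iS\tanh u$ gives
\begin{equation}
\begin{aligned}
d&=C-iS\tanh u-\eta S\sech^2u,\\
b&=-c\mu S\sech^2u,\\
p&=S^2N\sech^2u,\qquad N=1+2\eta k-\mu^2\sech^2u,
\end{aligned}
\label{eq:amps}
\end{equation}
and $f=(S/s\tau)(1+2i\eta\tanh u)\sech^2u$. The pulse is
\begin{equation}
\begin{aligned}
\Omega(t)&=\frac{(1-2i\eta\tanh u)\sech u}{s\tau\sqrt N}\,e^{i\xi},\\
\frac{d\xi}{du}&=-\frac{k-(\eta/s^2)\sech^2u-2\eta\tanh^2u}{N}.
\end{aligned}
\label{eq:pulse}
\end{equation}
For $0<\phi\le\pi$ we have $k\ge0$. Thus $N>0$, and the pulse is smooth and
bounded, whenever $\mu<1$. With $\Delta=\Delta_0$ this condition is
\begin{equation}
\tau>\frac{1}{\Delta_0\sin\theta}=5.8\ \text{psec}.
\label{eq:taumin}
\end{equation}

In Eq.~(\ref{eq:amps}), $b$ and $p$ vanish before and after the pulse, while
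$d$ goes from $e^{i\phi/2}$ to $e^{-i\phi/2}$. The pulse therefore acts on the
DE as
\begin{align}
G&=|D_{-n}\rangle\langle D_{-n}|+e^{-i\phi}|D_n\rangle\langle D_n|
\nonumber\\
&=e^{-i\phi/2}\,e^{-i\phi\,n\cdot\sigma/2}.
\label{eq:gate}
\end{align}
Since $n$ is arbitrary, this is an arbitrary rotation of the qubit. The
polarization selects its axis and the envelope selects its angle. No expansion
in $s$ or in $\Omega/\Delta$ was made. For $\phi=\pi$ and $\tau=10$ psec, the
BE population reaches 29\% at the pulse center, and all of it returns to the
DE.

For long pulses ($\eta\to0$), Eq.~(\ref{eq:pulse}) becomes the $2\pi$
hyperbolic secant pulse with detuning $k/\tau$, and we recover the known
relation $\phi=\pi-2\arctan k$.\cite{rosen1932,economou2006} The term
proportional to $\eta\tanh u$ resembles the derivative correction used against
leakage in superconducting qubits.\cite{motzoi2009}

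To compare speeds, consider a linearly polarized pulse with $\phi=\pi$ acting
on $|+2\rangle$. By Eq.~(\ref{eq:amps}), the populations of $|\pm2\rangle$ are
$[(1\mp\tanh u)^2+\eta^2\sech^4u]/4$. The QD thus passes from 90\% in
$|+2\rangle$ to 90\% in $|-2\rangle$ within $3\tau$. This is 30 psec for
$\tau=10$ psec, a pulse whose intensity width is 16 psec. The precession needs
0.91 nsec for the same passage.

\subsection{The Influence of the Exciton Fine Structure}

We now restore $\delta_1$ and $\delta_2$, and cut the pulse off at
$t=\pm t_0$. We show that the population which leaves the DE remains small,
and that every rotation can still be reached.

In Eq.~(\ref{eq:pulse}) we choose
$1/\Delta=\langle B_n|H_B^{-1}|B_n\rangle$, so that
$|\Delta-\Delta_0|\le\delta_1/2$. The vector
$|B'\rangle=(\Delta H_B^{-1}-1)|B_n\rangle$ is then orthogonal to
$|B_n\rangle$. With $m_x=\langle B_n|\sigma_x|B_n\rangle$, its norm is
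\[
\frac{\delta_1\sqrt{1-m_x^2}}{2\Delta_0+\delta_1m_x}\le\beta\equiv
\frac{\delta_1}{\sqrt{4\Delta_0^2-\delta_1^2}}.
\]
Let $W_0(t)$ be the isometry which leaves $|D_{-n}\rangle$ unchanged and maps
$|D_n\rangle$ to $d|D_n\rangle+b|B_n\rangle+x|XX\rangle$. Its limits $W_\pm$
at $t\to\pm\infty$ are unitary on the DE doublet, and $W_+W_-^\dagger=G$. As a
trial solution we take $WV$, where $W=W_0+b|B'\rangle\langle D_n|$ and the
$2\times2$ unitary $V$ solves
\[
i\dot V=W_0^\dagger H_DW_0V,\qquad V(-t_0)=1.
\]
Using Eqs.~(\ref{eq:eom}), its residual is
$(H-i\partial_t)WV=\mathcal R V$, with
\begin{align*}
\mathcal R={}&-i\dot b\,|B'\rangle\langle D_n|+(1-W_0W_0^\dagger)H_DW_0\\
&-b\,|B'\rangle\langle D_n|W_0^\dagger H_DW_0 .
\end{align*}
The norms of the three terms are at most $\beta|\dot b|$,
$(\delta_2/2)\sqrt{1-|d|^2}$, and $(\delta_2/2)\beta|b|$.
Equation~(\ref{eq:amps}) gives $\int|\dot b|\,dt\le2c\mu$,
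$\int|b|\,dt\le2c\mu\tau$, and $1-|d|^2\le(1+\eta)\sech^2u$. For $\pm t>0$ it
also gives
\begin{align*}
\|W_0-W_\pm\|^2&=2S^2(1-|\tanh u|)+2\eta SC\sech^2u\\
&\le(2+\eta)\sech^2u .
\end{align*}
Hence $\|W-W_\pm\|\le2\sech u$ when $\mu<1$ and $\beta<1/4$.

The exact propagator $U$ from $-t_0$ to $t_0$ is unitary, so the error of the
trial solution is at most $\int\|\mathcal R\|\,dt$. Adding the errors at the
two ends, and denoting by $P_D$ the projector on the DE doublet, we find
$\|UP_D-W_+V(t_0)W_-^\dagger\|\le\mathcal E$, where
\begin{equation}
\mathcal E=2\beta c\mu+\frac{\delta_2\tau}{2}
\left(\pi\sqrt{1+\eta}+2\beta c\mu\right)+4\sech\frac{t_0}{\tau}.
\label{eq:error}
\end{equation}
Here and in the rest of this section, $\eta$ and $\mu$ take their largest
values, those for $\Delta=\Delta_0-\delta_1/2$. The probability of leaving the
DE is at most $\mathcal E^2$. The derivation applies also to $\phi>\pi$, as
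long as $N>0$.

The remaining error is a small extra rotation, which can be removed by
retuning the pulse. Label the pulses by the vector $v=\phi n$. The matrix
$M(v)=P_DUP_D$ is continuous in $v$, including at $v=0$, where the pulse tends
uniformly to zero. Since $\|V-1\|\le\delta_2t_0$, we have
$\|M-G\|\le\mathcal E'\equiv\mathcal E+\delta_2t_0$. For $\mathcal E'<1$, the
polar decomposition $M=R\Lambda$, with $R$ unitary and $\Lambda$ positive, is
also continuous. If $|y\rangle$ is a normalized eigenvector of $G^\dagger R$
with eigenvalue $e^{i\alpha}$, then
$\langle y|G^\dagger M|y\rangle=e^{i\alpha}\langle y|\Lambda|y\rangle$ lies
within $\mathcal E'$ of 1. Therefore
$|\alpha|\le\alpha_0\equiv\arcsin\mathcal E'$. Up to a phase, then,
$R=e^{-iv\cdot\sigma/2}e^{-iw\cdot\sigma/2}$, with $w(v)$ continuous and
$|w|\le2\alpha_0$.

Let the desired rotation be $e^{-iv_*\cdot\sigma/2}$, with $|v_*|\le\pi$, and
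define $v'(v)$ by
\[
e^{-iv'\cdot\sigma/2}=e^{-iv_*\cdot\sigma/2}\,e^{iw(v)\cdot\sigma/2}.
\]
Rotation angles are subadditive, so there is a unique, continuous solution
with $|v'|\le\pi+2\alpha_0<2\pi$. The pulses exist throughout the ball
$|v|\le\pi+2\alpha_0$ provided that
\begin{equation}
\mu^2<1-2\eta\tan\alpha_0 .
\label{eq:margin}
\end{equation}
By Brouwer's theorem, the map $v\mapsto v'$ of this ball into itself has a
fixed point. At that point, $R$ is exactly the desired rotation. Since
$\Lambda^2=M^\dagger M\ge1-\mathcal E^2$, every initial DE state then reaches
its target with probability at least $1-\mathcal E^2$.

For $\tau=10$ psec and $t_0=6\tau$, we have $\eta=0.233$, $\mu=0.615$, and
$\beta=0.057$. The three terms of Eq.~(\ref{eq:error}) are 0.065, 0.038, and
0.020. Thus $\mathcal E'=0.25$, and Eq.~(\ref{eq:margin}) reads $0.38<0.88$.
Under the Hamiltonian of Eq.~(\ref{eq:H}), one pulse therefore performs any
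rotation with a worst-case fidelity above 98\%.

\subsection{The Shortest Time for Reversing the Dark Exciton Spin}

We next ask how much any other pulse could gain. We keep all four excitons and
all four biexcitons of Eq.~(\ref{eq:rules}), and let the amplitude, phase, and
polarization of the light vary arbitrarily in time. Without light,
$|{\Uparrow\Uparrow}\rangle$ is taken to couple only to
$|{\Downarrow\Downarrow}\rangle$. This coupling is less than $\delta_2/2$,
since $XX^0_{T\pm3}$ precesses more slowly than the DE.\cite{schwartz2015}

Let $|\chi\rangle=c|+2\rangle-s|+1\rangle$. By Eq.~(\ref{eq:rules}),
$A^\dagger|\chi\rangle=\epsilon_+|{\Uparrow\Uparrow}\rangle$ and
$A|{\Uparrow\Uparrow}\rangle=\epsilon_+^*|\chi\rangle$. The interaction with
light therefore commutes with the projector
\[
\Pi=|\chi\rangle\langle\chi|
+|{\Uparrow\Uparrow}\rangle\langle{\Uparrow\Uparrow}|.
\]
Only the exchange can change $Q=\langle\Pi\rangle$. The norm $g$ of
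$(1-\Pi)H\Pi$ is the larger of the biexciton coupling and the energy spread of
$H_D+H_B$ in $|\chi\rangle$. The spread is the larger one, so
\[
g^2=s^2c^2\Delta_0^2+(s^2\delta_1^2+c^2\delta_2^2)/4 .
\]
As in the argument of Mandelstam and Tamm,\cite{mandelstam1945} the
Cauchy--Schwarz inequality gives $|\dot Q|\le2g\sqrt{Q(1-Q)}$. Hence
$\arcsin\sqrt Q$ changes at a rate of at most $g$. Since $Q=c^2$ in
$|+2\rangle$ and $Q=0$ in $|-2\rangle$, a reversal takes
\begin{equation}
t_{\rm rev}\ge\frac{\pi/2-\theta}{g}.
\label{eq:limit}
\end{equation}

For $\theta=0$, this is $\pi/\delta_2$, exactly half a precession period. With
the selection rules used in Ref.~\onlinecite{schwartz2015}, no shaping or
sequencing of pulses on these transitions can shorten the 1.5 nsec wait. For
$\tan^2\theta=1/6$, the bound is 7.4 psec. When $s\Delta_0\gg\delta_2$, it is
of order $1/s\Delta_0$, the same time scale which our pulses reach in
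Eq.~(\ref{eq:taumin}).

\subsection{Pulse Parameters, Losses, and Stark Shifts}
\label{sec:loss}

We now estimate the effects which Eq.~(\ref{eq:H}) leaves out.
Table~\ref{tbl:pulses} lists three pulses. By Eq.~(\ref{eq:amps}), the times
which $|D_n\rangle$ spends as a biexciton and as a BE are
\[
t_{XX}=S^2\tau\left(2+4\eta k-\tfrac43\mu^2\right),\qquad
t_{BE}=\tfrac43S^2c^2\mu^2\tau .
\]
To first order in the decay rates, the loss averaged over initial states is
$(t_{XX}/\tau_{XX}+t_{BE}/\tau_{BE})/2$, where $\tau_{BE}=0.47$
nsec.\cite{schwartz2015}

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$\tau$ (psec) & 7 & 10 & 15 \\ \hline\hline
Intensity FWHM (psec) & 8.2 & 16 & 26 \\
Peak $|\Omega|$ (meV) & 0.45 & 0.21 & 0.13 \\
Relative peak intensity & 25 & 5.8 & 2.0 \\
$t_{XX}$ (psec) & 7.6 & 15.5 & 27 \\
$t_{BE}$ (psec) & 5.5 & 3.9 & 2.6 \\
Loss for $\tau_{XX}=0.1$ nsec & 4\% & 8\% & 14\% \\
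BE Stark shift (meV) & 0.8 & 0.2 & 0.06 \\
\hline
\end{tabular}
\caption{The pulses of Eq.~(\ref{eq:pulse}) for $\phi=\pi$ and $\Delta=300$
$\mu$eV. FWHM stands for full width at half maximum. The intensity is relative
to that of a 10 psec wide, $2\pi$ hyperbolic secant pulse on the
DE--$XX^0_{T\pm3}$ transition. The last two rows are estimates.}
\label{tbl:pulses}
\end{center}
\end{table}

The singlet biexciton decays mainly by relaxation of the excited hole. For
this process, both 0.1 nsec\cite{write2015} and 20 psec\cite{schwartz2015}
have been reported. The shorter time raises the loss to about 20\% for the
shortest pulse, and more for the others. The BE experiment of
Ref.~\onlinecite{kodriano2012} used a resonance with this same lifetime.

The loss can be traded for duration and intensity by choosing another $z(t)$.
For $\kappa>0$, take $z=re^{i\gamma}$ with
\[
\frac{\dot\gamma}{\Delta}=q=q_0\sech^2u,\qquad
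r^2=\frac{1-\kappa q}{1+2q+q^2/s^2},
\]
where $q_0=\phi\eta/2<1/\kappa$. Equation~(\ref{eq:p}) becomes
$p=\kappa q-(\dot r/s\Delta)^2$. Since $\dot q^2\le qq_0/\tau^2$ and
$|dr/dq|\le L\equiv1/s+\kappa/(2\sqrt{1-\kappa q_0})$, we have $p>0$ whenever
$\kappa>L^2q_0\mu^2$. This holds for any $\kappa$ if $\tau$ is long enough.
Equation~(\ref{eq:inverse}) then gives an exact rotation by $\phi$ about $-n$
in the model of Section~\ref{sec:exact}, with $t_{XX}\le\kappa\phi/\Delta$.
For example, $\kappa=0.3$ and $\tau=25$ psec give $t_{XX}\le2.1$ psec at
$\phi=\pi$. The biexciton loss is then about 5\% even for $\tau_{XX}=20$ psec,
and $|\Omega|\approx0.5$ meV at the pulse center.

More distant levels add Stark shifts proportional to $|\Omega|^2$. Assuming a
singlet-triplet separation of 5 meV, the triplets shift the excitons by less
than 20 $\mu$eV for $\tau=10$ psec. The ground level transitions matter more.
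They are then about 15 meV from the laser, but they are 35 times stronger than
the allowed excited hole transition.\cite{write2015} They act on the BE and
the biexciton, each with a shift of order
$70c^2|\Omega|^2/(15\text{ meV})$, as listed in Table~\ref{tbl:pulses}. For
linear polarization, the BE shifts due to the empty QD and to the ground
biexciton largely cancel.

The diagonal shifts can be compensated exactly. A shift of $|D_n\rangle$
relative to $|D_{-n}\rangle$ adds a known angle to $\phi$, and we measure the
other shifts from $|D_n\rangle$. A biexciton shift $E(t)$ is cancelled by
multiplying $\Omega$ by $\exp(-i\int E\,dt)$. A shift $K|\Omega|^2$ of
$|B_n\rangle$ is absorbed by a change of clock. Let $\Omega_0(t')$ be the
pulse without the shift, and set $\Omega=\rho\Omega_0$ and $dt'/dt=\rho$.
Equations~(\ref{eq:eom}) are recovered in the time $t'$ if
$\Delta+K\rho^2|\Omega_0|^2=\rho\Delta$, that is, if
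\[
\rho=\frac{2}{1+\sqrt{1-4K|\Omega_0|^2/\Delta}} .
\]
This requires $4K|\Omega_0|^2<\Delta$, which always holds for a downward
shift.

Off-diagonal shifts, which arise in the BE doublet for elliptical
polarization, are not removed in this way, and they favor the longer pulses.
We have not calculated their effect, nor the dephasing by acoustic phonons
during the pulse. The bound of Eq.~(\ref{eq:error}) is thus not a prediction
of the fidelity of an experiment.

\section{Conclusions}

We have shown that the optical activity of the excited DE, as described by
Eq.~(\ref{eq:A}), permits complete control of the ground DE spin with one
pulse and no magnetic field. Compared with the control demonstrated in
Ref.~\onlinecite{schwartz2015}:
(a) The rotation axis is set freely by the polarization, so one pulse replaces
two pulses and a timed delay.
(b) The spin is reversed 30 times faster by a 16 psec pulse, since the time
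scale is $1/(\Delta_0\sin\theta)$ rather than $1/\delta_2$.
(c) This time scale is optimal, up to a numerical factor, for pulses which
drive these transitions.
(d) The pulse is known in closed form, with the neighboring BE transition
included to all orders.

The gain is in speed and in the number of pulses. We have not shown a gain in
fidelity, which depends on the biexciton lifetime, on phonons, and on the
residual Stark shifts. The first experimental step is to measure the
absorption line predicted by Eq.~(\ref{eq:dipole}). If it is weaker than we
infer, Eq.~(\ref{eq:pulse}) still applies, with the shortest duration growing
as $1/\sin\theta$.

Together with single-pulse writing,\cite{write2015} this method would give the
DE the same optical control as the BE, in a qubit which lives three orders of
magnitude longer.

\begin{thebibliography}{99}

\bibitem{kodriano2012} Y. Kodriano, I. Schwartz, E. Poem, Y. Benny,
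R. Presman, T. A. Truong, P. M. Petroff, and D. Gershoni, Phys. Rev. B
{\bf 85}, 241304(R) (2012); arXiv:1204.0932.

\bibitem{poem2010} E. Poem {\it et al.}, Nat. Phys. {\bf 6}, 993 (2010).

\bibitem{schwartz2015} I. Schwartz, E. R. Schmidgall, L. Gantz, D. Cogan,
E. Bordo, Y. Don, M. Zielinski, and D. Gershoni, Phys. Rev. X {\bf 5}, 011009
(2015); arXiv:1408.2892.

\bibitem{write2015} I. Schwartz, D. Cogan, E. R. Schmidgall, L. Gantz, Y. Don,
M. Zieli\'nski, and D. Gershoni, Phys. Rev. B {\bf 92}, 201201(R) (2015);
arXiv:1507.06437.

\bibitem{schmidgall2015} E. R. Schmidgall {\it et al.}, Appl. Phys. Lett.
{\bf 106}, 193101 (2015).

\bibitem{cluster2016} I. Schwartz {\it et al.}, Science {\bf 354}, 434 (2016).

\bibitem{gantz2016} L. Gantz {\it et al.}, ``Controlling the dark exciton spin
eigenstates by external magnetic field,'' arXiv:1605.05748.

\bibitem{su2025} Z.-E. Su, D. Cogan, I. Schwartz, A. Beck, and D. Gershoni,
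``Eliminating the confined dark-exciton qubit precession using an externally
applied magnetic field,'' arXiv:2501.04617.

\bibitem{luker2015} S. L\"uker, T. Kuhn, and D. E. Reiter, ``Direct optical
state preparation of the dark exciton in a quantum dot,'' arXiv:1511.01778.

\bibitem{kappe2024} F. Kappe {\it et al.}, ``Keeping the photon in the dark:
Enabling full quantum dot control by chirped pulses and magnetic fields,''
arXiv:2404.10708.

\bibitem{koong2026} Z. X. Koong {\it et al.}, Nat. Commun. {\bf 17}, 7917
(2026); arXiv:2509.14445.

\bibitem{poem2011} E. Poem {\it et al.}, Phys. Rev. Lett. {\bf 107}, 087401
(2011); arXiv:1107.4783.

\bibitem{don2016} Y. Don, M. Zieli\'nski, and D. Gershoni, ``The optical
activity of the dark exciton,'' arXiv:1601.05530. Our Eq.~(\ref{eq:A})
corresponds to their $\varphi_e=\theta$, $\varphi_h=0$.

\bibitem{benny2011} Y. Benny {\it et al.}, Phys. Rev. B {\bf 84}, 075473
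(2011).

\bibitem{warming2009} T. Warming {\it et al.}, Phys. Rev. B {\bf 79}, 125316
(2009).

\bibitem{kodriano2010} Y. Kodriano {\it et al.}, Phys. Rev. B {\bf 82}, 155329
(2010); arXiv:1007.0124.

\bibitem{vasilev2010} G. S. Vasilev, D. Ljunggren, and A. Kuhn, New J. Phys.
{\bf 12}, 063024 (2010).

\bibitem{barnes2012} E. Barnes and S. Das Sarma, Phys. Rev. Lett. {\bf 109},
060401 (2012).

\bibitem{rosen1932} N. Rosen and C. Zener, Phys. Rev. {\bf 40}, 502 (1932).

\bibitem{economou2006} S. E. Economou, L. J. Sham, Y. Wu, and D. G. Steel,
Phys. Rev. B {\bf 74}, 205415 (2006).

\bibitem{motzoi2009} F. Motzoi, J. M. Gambetta, P. Rebentrost, and
F. K. Wilhelm, Phys. Rev. Lett. {\bf 103}, 110501 (2009).

\bibitem{mandelstam1945} L. Mandelstam and I. Tamm, J. Phys. (USSR) {\bf 9},
249 (1945).

\end{thebibliography}

\end{document}
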